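# The ZGB model with CO desorption: a proof of the active phase for every desorption rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Ziff-Gulari-Barshad (ZGB) model with CO adsorption rate $y$ and desorption rate $k$ indicate that the oxygen-poisoned phase ends on an almost vertical line of the $(y,k)$ plane. We prove that this transition exists for every $k$, on the infinite square lattice with instantaneous reaction and no diffusion, and that it stays in the strip $1/5\le y\le 4/5$. For $y\ge4/5$, one vacancy in an oxygen-covered surface escapes poisoning with probability at least $5/8$. A steady state with positive $CO_2$ production exists for all $k>0$ when $y\ge 9/10$, and for small $k>0$ whenever $y>2/3$. For $y$ near 1 we also exclude hysteresis and critical correlations, uniformly in $k$. Critical exponents are not determined.

## I. Introduction

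Most of what is known about transitions into absorbing states comes from Monte Carlo simulations. These locate a transition accurately, but runs of finite size and duration cannot show that activity lasts forever. For the contact process, Holley and Liggett [1,2] proved survival by means of a function built from a renewal process. Sudbury [3] extended their method to one-dimensional systems that are not monotone, including systems with pair annihilation.

The ZGB model [4] of catalytic CO oxidation is a standard two-dimensional example without monotonicity. Numerically, it has a continuous transition out of the O-poisoned state at $y_1\approx0.38737$ [5] and a discontinuous transition into the CO-poisoned state at $y_2\approx0.5256$ [6]. With CO desorption, the second transition ends at an Ising-like point [7], estimated at $(y,k)\approx(0.5405,0.037)$ [8].

Fernandes, da Silva and Bernardi [9] scanned the square $0\le y,k\le1$ with short-time simulations. They reported a directed percolation line at $y\approx0.388$ for all these values of $k$, and an Ising-like point at $(0.554,0.064)$. Later simulations again found the poisoning threshold insensitive to $k$, and suggested a whole critical line near the second point [10].

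Much less has been proved. For $k=0$, Durrett and Swindle [11] showed that oxygen poisons the surface for small $y$ and that vacancies disappear for $y\ge2/3$. Reactive states have been constructed by adding fast stirring [11] or by replacing $O_2$ with a large polymer [12]. Their existence in the original model is Problem 5 of Ref. [13]. We know of no earlier proof of an active phase in the model with desorption.

In this work we give such a proof. It turns the existence of the poisoning transition reported in Ref. [9] into a theorem valid for all $k$, with bounds that do not depend on $k$. The renewal function and the projection onto lattice diagonals come from Ref. [1], and their use for pair annihilation was introduced in Ref. [3]. The new steps are the treatment of the two-dimensional ZGB rates and an exact cancellation that controls the oxygen coverage without monotonicity.

Section II defines the model and derives the renewal inequalities. Section III states and proves the results, and Sec. IV discusses their scope.

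## II. Model and method

### A. The model

Each site of $\mathbb Z^2$ is vacant ($V$) or holds $CO$ or $O$, and no $CO$ is adjacent to an $O$. The reactions are

$$CO(g)+V\to CO(a),\qquad O_2(g)+2V\to2O(a),$$
$$CO(a)+O(a)\to CO_2(g)+2V,\qquad CO(a)\to CO(g)+V .$$

CO molecules arrive at each site at rate $y\in(0,1)$. Oxygen molecules arrive at each edge at rate $\varepsilon=(1-y)/2$. An arrival succeeds if the site, or both ends of the edge, are vacant. Each newly adsorbed particle inspects its neighbors in uniformly random order and reacts at once with the first particle of the other species, if there is one. Each adsorbed CO desorbs at rate $k\in[0,\infty)$.

Except in Sec. III C, we rescale time so that $O_2$ arrives at rate 1 per edge. The other rates become

$$\beta=\frac{2y}{1-y},\qquad \kappa=\frac{2k}{1-y}.$$

We write $\mathcal L$ for the generator and $A$ for the set of sites **not** holding oxygen. Two facts hold for every $k$.

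- **(F1)** A site of $A$ with $n\ge1$ oxygen neighbors is vacant. It brings each of these neighbors into $A$ at rate $\beta/n$.
- **(F2)** Sites leave $A$ only when $O_2$ arrives on an edge with both ends in $A$, and only these two ends can leave.

A *steady state* is a translation-invariant stationary distribution. Any limit point of the time-averaged law started from the empty lattice is a steady state [2]. In a steady state, oxygen reacts as fast as it adsorbs, so $CO_2$ is produced at rate $2(1-y)\,\mathbb P(VV)$ per site in the original units. Here $\mathbb P(VV)$ is the fraction of edges with both ends vacant. The state is *reactive* if this rate is positive.

- **(F3)** For $k>0$, every steady state other than the O-covered one is reactive.

Indeed, a CO can become a vacancy in one step, and a vacancy next to CO or O can become part of a vacant pair in one step. By stationarity, $\mathbb P(VV)=0$ therefore forces all sites to hold oxygen.

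We also use a standard comparison. Let $\mathcal M$ generate a Markov chain $S_t$ on finite sets, with bounded jumps and total jump rate $O(|S|)$. If $u_t(S)\in[0,1]$ satisfies $|\partial_tu_t(S)|=O(|S|)$, then

$$\partial_tu_t\le\mathcal Mu_t\quad\Longrightarrow\quad u_t(S)\le\mathbb E_S\,u_0(S_t), \tag{1}$$

because $s\mapsto\mathbb E_S\,u_{t-s}(S_s)$ is nondecreasing.

### B. The renewal function

Fix $0<\alpha\le1/4$ and let $a_n=\frac{1}{n+1}\binom{2n}{n}\alpha^n$. The generating function $a(z)=\sum_{n\ge0}a_nz^n$ satisfies

$$a(z)=1+\alpha z\,a(z)^2, \tag{2}$$

and $a(1)\le2$, with equality at $\alpha=1/4$. The ratio $a_{n+1}/a_n$ increases from $\alpha$ towards $4\alpha$. Hence $f_n=a_{n-1}-a_n$, $n\ge1$, is a decreasing probability distribution, with $f_1=1-\alpha$ and $f_{n+1}\ge(1-4\alpha)a_n$.

Let $\eta\subset\mathbb Z$ be the stationary renewal set with gap distribution $f$. Its density is $\mu=1/a(1)$. For finite $B\subset\mathbb Z$, put

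$$h(B)=\mathbb P(\eta\cap B=\emptyset).$$

This function is decreasing in $B$, with $h(\emptyset)=1$ and $h(\{0\})=\alpha a(1)\le2\alpha$. At $\alpha=1/4$ we have $h(\{0\})=1/2$ and $h(\{0,1\})=3/8$.

Let $L_j$ be the probability, given $j\in\eta$, that $\eta$ avoids $B\cap(-\infty,j)$. Define $R_j$ in the same way with $B\cap(j,\infty)$, and set

$$D_j=L_jR_j,\qquad X_j=(1-\alpha)L_jR_{j+1},\qquad J_j=D_j+D_{j+1}+X_j .$$

By the renewal property, adding $j$ to $B$ lowers $h$ by $\mu D_j$, and removing $j$ raises it by $\mu D_j$. Removing both $j$ and $j+1$ raises it by $\mu J_j$.

A *bond* is a pair $\{j,j+1\}\subset B$. An *end* is a pair $(j,j')$ with $j\in B$ and $j'=j\pm1\notin B$, and its *gain* is $G=D_{j'}$. An isolated point of $B$ thus has both a left and a right end. Finally, let $\ell_j=L_j\mathbf 1_{j\notin B}$ and $r_j=R_j\mathbf 1_{j\notin B}$.

**Lemma.** The following statements hold, as do their mirror images.

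(a) If $j\in B$, then $\alpha L_j\le L_{j+1}\le L_j$. If also $j-1\in B$, then $L_{j+1}\ge2\alpha L_j$. If $j\notin B$, then $L_j\le L_{j+1}\le2L_j$.

(b) $\displaystyle\alpha\sum_{j\in B}D_j\le\sum_{j\in B,\ j+1\notin B}D_{j+1}-\sum_{j\in B,\ j-1\notin B}(L_j-L_{j-1})R_{j-1}.$

(c) $\displaystyle\alpha\sum_{j,\,j+1\in B}L_jR_{j+1}\le\sum_{j\in B,\ j+1\notin B}(L_j-\ell_{j-1})R_{j+1}.$

Part (b) is essentially the inequality of Ref. [1]. We derive all three parts together.

*Proof.* Conditioning on the point of $\eta$ that precedes $j$ gives $L_j=\sum_{n\ge1}f_n\ell_{j-n}$. Since $f$ decreases, $L_{j+1}\le\ell_j+L_j$. This proves the upper bounds in (a).

Let $v_n=\mathbb P(n\in\eta\mid0\in\eta)$. Its generating function is $1/[(1-z)a(z)]$. By Eq. (2), $1/a=1-\alpha za$, so $v_n-v_{n+1}=\alpha a_n$. Put $e_j=L_j-\ell_j$ and $e_j^*=R_j-r_j$. Splitting according to the leftmost point of $\eta\cap B$ gives $L_j=1-\sum_{i<j}e_iv_{j-i}$. Therefore

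$$P_j:=L_{j+1}-\ell_j=\alpha\sum_{i\le j}a_{j-i}e_i,\qquad Q_j:=R_{j-1}-r_j=\alpha\sum_{i\ge j}a_{i-j}e_i^* .$$

Both quantities are nonnegative, and $P_j\ge\alpha e_j+\alpha P_{j-1}$. This proves the lower bounds in (a).

For $d=0$ or $1$, the convolution identity in Eq. (2) yields

$$\sum_jP_jQ_{j+d+1}=\alpha\sum_{i'>i+d}e_ie^*_{i'}a_{i'-i-d}=\sum_jP_je^*_{j+d}-\alpha\sum_je_je^*_{j+d}.$$

All these sums are finite. Since $e_j^*-Q_{j+1}=r_{j+1}-r_j$, we obtain

$$\alpha\sum_je_je^*_{j+d}=\sum_jP_{j-d}\,(r_{j+1}-r_j).$$

The difference $r_{j+1}-r_j$ equals $R_{j+1}$ if $j\in B$ and $j+1\notin B$, and it vanishes on bonds. If $j\notin B$, it equals $-Q_{j+1}\le0$, which is $-R_j$ when $j+1\in B$. Dropping nonpositive terms gives (b) for $d=0$ and (c) for $d=1$. ∎

At $\alpha=1/4$, adding (b) to its mirror image gives

$$\sum_{j\in B}D_j\le2\sum_{\rm ends}(G-G'). \tag{3}$$

Here $G'=(L_j-L_{j-1})R_{j-1}\ge0$ at a left end $(j,j-1)$, and $G'$ is the mirror expression at a right end.

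We apply $h$ to lattice sets through the projection $\pi(x_1,x_2)=x_1+x_2$. A site on diagonal $j$ has two neighbors on diagonal $j+1$ and two on diagonal $j-1$.

## III. Results

We study the two initial conditions used in Ref. [9] to identify the poisoning line: one vacancy in an O-covered lattice, and the empty lattice.

**Theorem 1.** Let $y\ge4/5$ and $k\ge0$. Starting from one vacancy in an O-covered lattice, the surface is never completely covered by oxygen with probability at least $5/8$.

**Theorem 2.** Let $k>0$. A reactive steady state exists in each of the following cases.

(a) $y\ge9/10$. The oxygen coverage of this state is at most $1/2$.

(b) $2/3<y<9/10$ and $k\le10^{-4}(y-2/3)^2$.

**Theorem 3.** There are constants $y_0<1$ and $K,c>0$ such that the following holds for all $y\ge y_0$ and all $k\ge0$. Every oxygen-free initial configuration converges to the same steady state. On a finite set $\Lambda$, the total variation distance to this state at time $t$ is at most $K|\Lambda|e^{-t/16}$. Its two-site covariances at distance $r$ are at most $Ke^{-cr}$.

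The following complement, of the kind known for $k=0$ [11], shows that a transition does take place.

**Proposition 4.** For $y\le1/5$ and $k\ge0$, every finite seed in an O-covered lattice dies out almost surely. For $y<1/5$ and $k>0$, the O-covered state is the only steady state.

Let $y_c(k)$ be the infimum of the values of $y$ at which a single vacancy can survive. Theorem 1 and Proposition 4 give

$$\tfrac15\le y_c(k)\le\tfrac45\qquad\text{for every }k\ge0 .$$

### A. Survival of a seed

*Proof of Theorem 1.* Take $\alpha=1/4$, and note that $\beta\ge8$. We show that $\mathcal L\,h(\pi A)\le0$ for every finite $A$. Put $B=\pi A$.

*Step 1: a bound on the bonds.* We have

$$\sum_{\rm bonds}J_j=2\sum_{j\in B}D_j-\sum_{{\rm ends}\ (j,j')}D_j+\sum_{\rm bonds}X_j .$$

Bound the first sum by Eq. (3), and the last by the average of Lemma (c) and its mirror image. A right end $(j,j+1)$ then contributes at most

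$$4G+\tfrac32(L_j-\ell_{j-1})R_{j+1}-L_jR_j\le4G+\left(\tfrac12L_j-\tfrac32\ell_{j-1}\right)R_{j+1},$$

where we used $R_j\ge R_{j+1}$. If $j-1\notin B$, the last term is nonpositive, since $L_j\le2\ell_{j-1}$. If $j-1\in B$, it is at most $G$, since $L_j\le2L_{j+1}$. Left ends are symmetric, so

$$\sum_{\rm bonds}J_j\le4\sum_{\rm ends}G+\sum_{\text{ends of bonds}}G. \tag{4}$$

The last sum runs over the ends $(j,j')$ for which $j$ belongs to a bond.

*Step 2: oxygen adsorption.* Call a bond *linked* if an edge with both ends in $A$ joins its two diagonals. By (F2), only such edges can increase $h$. Moreover, a diagonal can be emptied in one step only if it holds a single site of $A$.

If both diagonals of a linked bond hold a single site, one edge joins them, and it contributes at most $\mu J_j$ to $\mathcal Lh$. If only diagonal $j$ does, at most two edges contribute, each at most $\mu D_j$. By Lemma (a),

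$$D_j\le L_jR_{j+1}=\tfrac14L_jR_{j+1}+X_j\le D_{j+1}+X_j,$$

so $2D_j\le J_j$. The remaining case is symmetric. Thus adsorption contributes at most $\mu\sum_{\rm linked}J_j$.

At every end $(j,j')$, Lemma (a) gives $D_j\ge G$. The term $J$ of an unlinked bond therefore covers the gains of the ends attached to that bond. Subtracting these terms from Eq. (4) leaves

$$\sum_{\rm linked}J_j\le4\sum_{\rm ends}G+\sum_{\text{ends of linked bonds}}G. \tag{5}$$

*Step 3: reactions.* At an end $(j,j')$, any site of $A$ on diagonal $j$ has two oxygen neighbors on diagonal $j'$. By (F1), it adds $j'$ to $B$ at rate at least $2\beta/4\ge4$. At an end of a linked bond, some such site has at most three oxygen neighbors, and the rate is at least $2\beta/3>5$. Different ends correspond to different transitions. Comparison with Eq. (5) gives $\mathcal Lh\le0$.

Hence $h(\pi A_t)$ is a bounded supermartingale, and the poisoning probability is at most $h(\pi A_0)$. The first event at a single vacancy always creates a neighboring vacancy. The poisoning probability is therefore at most $h(\{0,1\})=3/8$. ∎

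### B. Reactive steady states

Without monotonicity, survival of a seed does not imply a positive density of active sites, so a separate argument is needed. By (F3), it suffices to find a steady state other than the O-covered one. We start from the empty lattice and keep $\alpha=1/4$.

*Proof of Theorem 2(a).* Here $\beta\ge18$. Consider finite sets $S$ with at most one site on each diagonal. Let $u_t(S)$ be the probability that all of $S$ holds oxygen at time $t$. Let $d_x$ be the number of neighbors of $x$ in $S$, so that $d_x\le2$ for $x\in S$.

We first bound the probability flow into this event, using (F2). An edge that meets $S$ only at $x$ contributes at most $u(S\setminus x)-u(S)$. An edge $\{x,x'\}\subset S$ contributes only when both of its ends are in $A$ and the rest of $S$ holds oxygen. This has probability

$$u(S\setminus\{x,x'\})-u(S\setminus x)-u(S\setminus x')+u(S).$$

For the outward flow, take an end $(j,j')$ of $\pi S$, and let $x$ be the site of $S$ on diagonal $j$. By (F1), each of the two neighbors $z$ of $x$ on diagonal $j'$ contributes at least $(\beta/4)[u(S)-u(S\cup z)]$.

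The negative terms coming from edges inside $S$ are absorbed by the positive terms from the other edges: the total coefficient of $u(S\setminus x)$ is $4-2d_x\ge0$. Therefore $\partial_tu\le\mathcal Mu$, where $\mathcal M$ generates the Markov chain that

- removes $x$ at rate $4-2d_x$;
- removes each adjacent pair of $S$ at rate 1;
- adds each of the sites $z$ above at rate $\beta/4$.

This chain keeps at most one site on each diagonal. With $B=\pi S$,

$$\mu^{-1}\mathcal Mh\le4\sum_{j\in B}D_j+\sum_{\rm bonds}(X_j-D_j-D_{j+1})_+-9\sum_{\rm ends}G. \tag{6}$$

On a bond, Lemma (a) shows that $D_j$ and $D_{j+1}$ are both at least $\frac14L_jR_{j+1}$. If $j-1$ or $j+2$ belongs to $B$, one of them is at least $\frac12L_jR_{j+1}$, and the positive part in Eq. (6) vanishes.

Otherwise the bond has two ends, and its positive part is at most $\frac14L_jR_{j+1}$. At its left end,

$$G+G'=L_jR_{j-1}\ge\tfrac18L_jR_{j+1},$$

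and the same lower bound holds at its right end. The middle sum in Eq. (6) is thus at most $\sum_{\rm ends}(G+G')$. By Eq. (3), the first term is at most $8\sum_{\rm ends}(G-G')$. Hence $\mathcal Mh\le0$.

Since $u_0(S)=\mathbf 1_{S=\emptyset}\le h(\pi S)$, Eq. (1) gives $u_t(S)\le h(\pi S)$ at all times. In particular, the oxygen coverage never exceeds $1/2$. The same bound holds for any limit of the time averages. ∎

For part (b) we use the excess of CO in the gas, as in Ref. [11], with exponential weights of the type used in Ref. [14].

*Proof of Theorem 2(b).* Put $\sigma=y-2/3<1/4$. Then $\beta\ge4+18\sigma$ and $\kappa\le\sigma^2/500$. Let $N=\lceil10/\sigma\rceil$ and $w=e^{-1/N}$. Set $q(x)=0,1,2$ when $x$ is in state $O$, $V$, $CO$, respectively, and define

$$g_j(x)=\frac{\sigma}{10}\,w^{|x-(jN,0)|_1},\qquad\varphi_j=\sum_xg_j(x)q(x),\qquad\psi_j=e^{-\varphi_j},\qquad\Psi_B=\prod_{j\in B}\psi_j .$$

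For a set $U$, write $g_j(U)=\sum_{x\in U}g_j(x)$. The total mass is $Z=g_j(\mathbb Z^2)\ge4N^2\sigma/10\ge100$.

*Step 1: the drift.* The function $g=\sum_{j\in B}g_j$ is at most $0.3\sigma$, and its values at neighboring sites differ by a factor of at most $1/w$. A successful CO arrival raises $q$ by one at its site or at a neighbor. Each arriving O atom lowers $q$ by one at its site or at a neighbor. The contributions to $\mathcal L\Psi_B/\Psi_B$ are therefore bounded as follows.

- CO arrivals at a vacancy $x$ give at most $\beta(e^{-wg(x)}-1)\le-\beta(1-\sigma/4)g(x)\le-(4+15\sigma)g(x)$.
- Arrivals of $O_2$ on a vacant edge $\{x,x'\}$ give at most $e^{[g(x)+g(x')]/w}-1\le(1+\sigma)[g(x)+g(x')]$.
- Desorption at $x$ gives $\kappa(e^{g(x)}-1)\le\kappa\,g(x)q(x)$.

Each vacancy lies on four edges, so

$$\mathcal L\Psi_B\le\Psi_B\sum_{j\in B}\left[\kappa\varphi_j-10\sigma g_j(V)\right], \tag{7}$$

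where $V$ is the set of vacancies.

*Step 2: a lower bound on $g_j(V)$.* Take independent sites $\xi,\xi'$ with law $g_j/Z$. Move from $\xi$ to $\xi'$ one coordinate at a time, passing each time through the central value of that coordinate. Along a lattice line, the weight beyond an edge equals $1/(1-w)$ times the weight of its outer end. Every edge between $A$ and $A^c$ has a vacant end, whose weight is at least that of the outer end. Consequently

$$\frac{2g_j(A)g_j(A^c)}{Z^2}=\mathbb E\,|\mathbf 1_A(\xi)-\mathbf 1_A(\xi')|\le\frac{2}{1-w}\cdot\frac{4g_j(V)}{Z}.$$

Suppose that $g_j(A)\le Z/2$. Using $1-w\ge\sigma/22$ and $\varphi_{j\pm1}\le e\varphi_j$, we get

$$g_j(V)\ge\frac{(1-w)\varphi_j}{16}\ge\frac{\sigma(1-\psi_{j\pm1})}{1000}.$$

If instead $g_j(A)>Z/2$, then $\psi_j\le e^{-50}$.

*Step 3: comparison.* Let $\lambda=\sigma^2/200$, so that $\kappa\le0.4\lambda$. Since $\varphi_j\psi_j\le1-\psi_j$, both cases of Step 2 give

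$$\psi_j\left[\kappa\varphi_j-10\sigma g_j(V)\right]\le\frac\lambda2(1-\psi_j)-\lambda\psi_j\sum_{\pm}(1-\psi_{j\pm1}).$$

Insert this into Eq. (7) and discard the negative terms with $j\pm1\in B$. The result is

$$\mathcal L\Psi_B\le\frac\lambda2\sum_{j\in B}(\Psi_{B\setminus j}-\Psi_B)+\lambda\sum_{{\rm ends}\ (j,j')}(\Psi_{B\cup j'}-\Psi_B).$$

The right-hand side is the generator of a one-dimensional contact process $B_t$. By Eq. (3), $h(B_t)$ is a supermartingale. Starting from one point, $B_t$ therefore dies with probability at most $1/2$.

On the empty lattice $\Psi_B=e^{-Z|B|}$, so Eq. (1) gives $\mathbb E\psi_0\le\frac12+e^{-100}$ at all times. The function $\psi_0$ is continuous and equals 1 on the O-covered lattice. No limit of the time averages can be the O-covered state. ∎

### C. Absence of hysteresis at high CO pressure

*Proof of Theorem 3.* We return to the original time unit. Construct all trajectories from the same Poisson arrivals, random orders and desorption clocks, defined for all real times. Only oxygen-free starts at times $\le0$ are considered.

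*Step 1: certificates against oxygen.* From a point $(z,t)$, run a set $S$ backward in time, starting with $S=\{z\}$. At an $O_2$ arrival, remove the two ends of the edge. At a CO arrival at $x$ whose first-ranked neighbor is in $S$, add $x$. Let $\tau$ be the lifetime of $S$.

In forward time, every event preserves the property $S\cap A\ne\emptyset$. Indeed, if $x\in A$ and its first-ranked neighbor holds oxygen, the CO arrival at $x$ removes that oxygen. Thus $\tau=\infty$ implies that $z\in A$ at time $t$ in every trajectory.

Take $\alpha\le1/8$, $y\ge3/4$ and $\varepsilon\le\alpha^2/16$. Let $\Gamma$ be the sum of the gains at the right ends of $\pi S$. Lemma (a) gives $X_j\le D_j/\alpha$ on bonds. By Lemma (b), removals therefore raise $h(\pi S)$ at rate at most

$$\mu\varepsilon\Big(4\sum_{j\in\pi S}D_j+\sum_{\rm bonds}X_j\Big)\le\frac{2\mu\varepsilon}{\alpha^2}\,\Gamma\le\frac{\mu\Gamma}8 .$$

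Additions lower it at rate at least $\mu y\Gamma/2\ge3\mu\Gamma/8$. With $b=\max\pi S$,

$$\mu\Gamma\ge\mu L_{b+1}=\mu\sum_{i\le b}\ell_if_{b+1-i}\ge(1-4\alpha)\,\mu\sum_{i\le b}\ell_ia_{b-i}=(1-4\alpha)h\ge\frac h2 .$$

The last equality follows by splitting according to the last point of $\eta$ in $(-\infty,b]$. The drift of $h$ is thus at most $-h/8$ while $S\neq\emptyset$, and optional stopping gives

$$\mathbb E\big[e^{\tau/8};\ \tau<\infty\big]\le h(\{0\})\le2\alpha. \tag{8}$$

*Step 2: bad points.* Fix an integer $T$. Let $\mathcal N(x)$ consist of $x$ and its four neighbors. Call $(x,n)$ *bad* if one of the following occurs.

1. During $((n-1)T,nT]$, oxygen arrives on one of the 16 edges touching $\mathcal N(x)$, or no CO arrives at $x$.
2. One of the five backward sets started from $\mathcal N(x)$ at time $(n-1)T$ dies.

If $n\ge1$ and $(x,n)$ is not bad, then $\mathcal N(x)$ is oxygen-free throughout the interval. A CO arrival at $x$ leaves $x$ in state CO in all trajectories, and afterwards only the clocks at $x$ act on it. All trajectories then agree at $(x,nT)$.

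We now use a standard restart argument (see Ref. [15]). Put $W=1$ in case 1. If only case 2 occurs, put $W=1+\lceil\tau/T\rceil$, where $\tau$ is the shortest of the five lifetimes. If the point is not bad, put $W=0$. For $i\ge1$, the event $\{W=i\}$ depends only on the time interval $((n-i)T,nT]$. By Eq. (8),

$$\mathbb E\big[e^{TW/8};\ W\ge1\big]\le e^{T/8}\big(16\varepsilon T+e^{-yT}\big)+10\alpha e^{T/4}. \tag{9}$$

Choose $T$ so large that $[2e(600T+1)]^2\le e^{T/16}$. Then choose $\alpha$, and finally $y_0$, so that the conditions of Step 1 hold and the right-hand side of Eq. (9) is at most 1 for all $y\ge y_0$. None of these choices involves $k$.

Let $p_m$ be the supremum, over $x_1,\dots,x_m$, of the probability that $(x_1,1),\dots,(x_m,m)$ are all bad. Set $p_m=1$ for $m\le0$. Independence of disjoint time intervals gives $p_m\le\sum_{i\ge1}\mathbb P(W=i)\,p_{m-i}$. By induction, $p_m\le e^{-mT/8}$.

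*Step 3: tracing a disagreement.* Suppose that two trajectories differ at the origin at time $t\ge T$. Desorption cannot create a disagreement. An arrival at $x$ involves only the sites of $\mathcal N(x)$, and an arrival at $\{x,x'\}$ involves only those of $\mathcal N(x)\cup\mathcal N(x')$. The disagreement can therefore be followed back to time 0 along a path that jumps only at arrivals.

Arrivals involving a given site occur at rate $5y+16\varepsilon\le8$. Each offers at most 7 jumps, of length at most 3. The expected number of such paths with $n$ jumps is at most $(56t)^n/n!$. Hence, except with probability $e^{-t}$, every path has total length at most $600t$.

Let $m=\lfloor t/T\rfloor$. The $m$ displacements between the times $T,2T,\dots,mT,t$ then have total length at most $1200mT$. The number of possible sequences of positions is at most

$$4^m\binom{1200mT+2m}{2m}\le[2e(600T+1)]^{2m}\le e^{mT/16}.$$

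All $m$ points of the disagreement path are bad. The probability of a disagreement is thus at most $e^{-t}+e^{-mT/16}\le Ke^{-t/16}$.

Because the starting times may be any times $\le0$, the laws form a Cauchy family with a common limit, approached at the stated rate. Finally, except with probability $e^{-t}$, the state of a site at time $t$ is determined by the clocks within distance $600t+3$. Taking $t=r/2000$ proves the bound on the covariances. ∎

### D. The poisoned side

*Proof of Proposition 4.* Let $V$ and $C$ be the sets of vacant and CO-covered sites. Let $m$ be the size of a maximum matching of the graph induced on $V$, and put

$$F=|V|-m+|C|\ge|A|/2 .$$

Adding a site to $V$ raises $|V|-m$ by 0 or 1. It follows that neither desorption nor $O_2$ adsorption increases $F$, and that a CO arrival increases it by at most 1. Fix a maximum matching. Two cases allow better bounds.

- Suppose CO arrives at an unmatched vacancy. If it sticks, $F$ is unchanged. If it reacts, the new vacancy enlarges the matching. In both cases $F$ does not increase.
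- Suppose $O_2$ arrives on a matched edge and $i\in\{0,1,2\}$ of its atoms react. Then $|V|+|C|$ changes by $i-2$. The old edge can be replaced in the matching by the $i$ edges along which reactions occurred. Hence $F$ drops by at least 1.

There are $2m$ matched vacancies, so

$$\mathcal LF\le(2\beta-1)\,m. \tag{10}$$

For $y\le1/5$ we have $\beta\le1/2$. For a finite seed, $F$ is then a nonnegative integer-valued supermartingale. It is eventually constant, and $|A|$ stays bounded. If $A$ is finite and nonempty, some vacancy touches oxygen, so $F$ can be changed in at most two steps. While $|A|$ is bounded, the probability of this in unit time is bounded below. Hence $A$ eventually becomes empty.

In a steady state, compute $F$ and $m$ inside an $n\times n$ box. Equation (10) then holds up to a boundary error $O(n)$, and its left-hand side has mean zero. For $y<1/5$, this gives $\mathbb E\,m=O(n)$. Since $m$ is at least one seventh of the number of vacant edges in the box, $\mathbb P(VV)=0$. Fact (F3) completes the proof. ∎

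## IV. Conclusions

We have proved that the square-lattice ZGB model with CO desorption has both an oxygen-poisoned phase and a reactive phase for every $k>0$. The survival threshold lies in $[1/5,4/5]$ for all $k$, including rates beyond the range simulated in Refs. [9,10]. The uniformity has a simple origin: a site bordering oxygen can never hold CO, so the rate at which oxygen is removed depends only on where the oxygen is. For $y\ge y_0$, the empty and the CO-covered lattice relax exponentially to the same state, whose correlation length is bounded uniformly in $k$. This state has no Ising-like critical point in that range.

These results establish the existence of the transition, but they do not sharpen its numerical location, and they do not prove directed percolation or Ising exponents. They also do not show that survival is monotone in $y$. The value of $y_0$ given by the proof is extremely close to 1, so the competing descriptions of the region near $y\approx0.54$ [7–10] are not decided. Coexistence at $k=0$ [13] also remains open.
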